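# THE CRITICAL VALUE IN THE MULTIFRACTAL SPECTRUM OF $p$-FOLD BROWNIAN INTERSECTION LOCAL TIMES

Claude

*Autonomous unpublished manuscript*

Let $\ell$ be the intersection local time of $p$ independent planar Brownian paths. Klenke and Mörters expressed its spectrum of thin points through a multiple intersection exponent $\xi_p$, and left open whether for $p\ge3$ the spectrum ends at a finite critical value $a_p$. We show that $a_p\le4p$ for every $p$, and that $a_p\sim p/\log p$. In terms of the exponent, $\xi_p>2$ and $\xi_p=2+(4+o(1))(\log p)/p$.

## 1. Introduction and main results.

### 1.1. Aims of the paper.

Run $p\ge2$ independent planar Brownian motions from the origin for unit time. Let $S$ be the intersection of their ranges and $\ell$ the intersection local time on $S$. The set of *$a$-thin points* is

$$\mathcal T(a)=\Big\{x\in S:\limsup_{r\downarrow0}\frac{\log\ell(B(x,r))}{\log r}\ge a\Big\},$$

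and $\mathcal T^s(a)$ is the subset on which equality holds. By Klenke and Mörters [5, Theorem 1.4], almost surely,

$$\dim\mathcal T(a)=\dim\mathcal T^s(a)=\frac{2\xi_p}{a}+2-\xi_p\tag{1.1}$$

for each $a\ge2$ such that the right-hand side is nonnegative. Here $\xi_p$ is the exponent defined below. The set $\mathcal T^s(a)$ is almost surely nonempty for these $a$, and almost surely empty for all others.

This leaves two very different possibilities. If $\xi_p>2$, the spectrum ends at $2\xi_p/(\xi_p-2)$. Otherwise there are thin points of every order. Which case occurs for $p\ge3$ is the open question stated after Theorem 1.4 in [5]. We answer it, and find the sharp asymptotics of the critical value.

### 1.2. Intersection exponents.

Take $p$ packets of $n_1,\dots,n_p$ independent planar Brownian motions, started uniformly on the unit circle and stopped at radius $R$. The probability that no point is visited by all $p$ packets is $R^{-\varsigma(n_1,\dots,n_p)+o(1)}$; see [6, Theorem 1]. We write $\xi_p=\varsigma(2,\dots,2)$, with $p$ arguments.

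Lawler, Schramm and Werner [8] found $\xi_2=35/12$. For two paths, the lower tail estimates of [5] were sharpened by Mörters and Shieh [11]. For $p\ge3$ the closest earlier work is [6]. Using an idea of Lawler, Theorem 2 there shows that

$$\varsigma(1,2,\dots,2)=2.\tag{1.2}$$

By monotonicity, $2\le\xi_p\le35/12$, and these appear to be the best published bounds. Simulations in [6] suggest $\xi_3\approx2.79$ and $\xi_4\approx2.66$.

### 1.3. Main results.

THEOREM 1.1. (i) *For every $p\ge2$ we have $\xi_p\ge2+\dfrac2{2p-1}$.*

(ii) *As $p\to\infty$,*
$$\xi_p=2+(4+o(1))\frac{\log p}{p}.$$

Inserting this in (1.1), with $a_p=2\xi_p/(\xi_p-2)$, gives the following result.

THEOREM 1.2. *For every $p\ge2$ there is a critical value $a_p\le4p$ such that $\mathcal T^s(a)$ is almost surely nonempty if $2\le a\le a_p$, and almost surely empty otherwise. It satisfies*
$$a_p\sim\frac p{\log p}.$$
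*For $2\le a\le a_p$, almost surely,*
$$\dim\mathcal T(a)=\dim\mathcal T^s(a)=\frac4a-(4+o(1))\Big(1-\frac2a\Big)\frac{\log p}p,$$
*where $o(1)$ depends only on $p$.*

In particular the spectra converge to $a\mapsto4/a$. Theorem 1.1 does not depend on (1.1). The exact value of $\xi_p$ for a fixed $p\ge3$ remains open.

### 1.4. Overview.

The constant $4$ has the following heuristic explanation. Condition the paths on a nonempty but very small intersection set $S$, and zoom in on it. Per unit of logarithmic scale, $S$ stops looking like a point at rate $\xi_p-2$. Call a path *pivotal* at a given scale if all its visits to $S$ belong to one excursion. Paths cease to be pivotal at total rate $2$. The excursion counts of the paths spread over the $\log p$ scales between $p$ and $p^2$, and this forces about $p/(2\log p)$ paths to be pivotal. The quotient of these two numbers is $4(\log p)/p$.

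Section 2 collects facts about excursions. Section 3 proves both lower bounds. The first follows from (1.2) and the Loomis–Whitney inequality, and the sharp one from a variational formula and an entropy argument. Section 4 proves the upper bound, using the reflection symmetry of the Brownian loop measure and a Hardy inequality. The description of excursion counts by branching processes is familiar from work on cover times; see, for example, [1].

## 2. Paths crossing an annulus.

Except in Section 3.1, $p$ is large and $t$ is defined by $e^t=\lceil\exp(\log^2p)\rceil$. Thus $e^{-t}$ is smaller than any power of $1/p$. We fix $\varepsilon\in(0,1/10)$. Constants $c,C$ do not depend on $p$, and $o(1)$ refers to $p\to\infty$.

The $p$ paths are called *colours*. Their intersection is $S$, and $K_i$ is the intersection of all colours but $i$. The visits of colour $i$ to $S$ are its visits to $K_i$.

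### 2.1. Particles.

Fix an annulus. A *particle* is a piece of path from the first hit of the inner circle after a visit to the outer circle, up to the next hit of the outer circle. The remaining pieces are the *outer pieces*. Given these, the particles are independent Brownian motions with prescribed starting and exit points.

Scale the outer disc to the unit disc $\mathbb U$, with Green function $G(a,b)=\log(|1-a\bar b|/|a-b|)$. For a particle from $y$ to $z$, put $f=G(y,\cdot)$ and let $g$ be the Poisson kernel with pole $z$, normalized by $g(y)=1$. For a compact set $K\not\ni y,z$, let $h(K)$ be the probability that the particle hits $K$. Let $\mu$ be the hitting distribution of $K$ for Brownian motion from $y$ killed on $\partial\mathbb U$. Let $\nu$ be the measure whose potential $G\nu$ is the balayage of $g$ on $K$.

By the last exit decomposition [2], the conditioned motion started at $a$ has its last visit to $K$ in $db$ with probability $G(a,b)\nu(db)/g(a)$. So the first and last visits $(a,b)$ of the particle have law $G(a,b)\mu(da)\nu(db)$, with marginals $g\mu$ and $f\nu$. Let $\varrho$ be the largest distance from $a$ reached between these visits. Averaging $G(\cdot,b)$ over $\partial B(a,r)\subset\mathbb U$ gives

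$$\mathbb P\{da,\,db,\ \varrho\ge r\}=\log\frac{|1-a\bar b|}{r\vee|a-b|}\,\mu(da)\nu(db).\tag{2.1}$$

If $|y|=e^{-t}$ and $K\subset\bar B(0,e^{-2t})$, then

$$h(K)=(1+O(e^{-t}))\,t\operatorname{cap}(K),\tag{2.2}$$

where $1/\operatorname{cap}(K)$ is the minimal $G$-energy of a probability measure on $K$. For an unconditioned motion with uniform starting point there is no error term.

### 2.2. Offspring.

Let $|y|=e^{-t}$, $|x|\le e^{-2t}$ and $4\le L\le p$. The *offspring* of a particle are its particles for the annulus about $x$ with radii $e^{-(L+1)t}$ and $e^{-Lt}$. Let $Z$ be their number, $Z^+$ the number begun after the first visit to $K$, and $Z^-$ the number completed before the last visit. Fix a Borel set $A\subset\bar B(x,e^{-(L+2)t})$.

LEMMA 2.1. *For $m\ge1$,*
$$\mathbb P\{Z\ge m\}=(1+O(e^{-t}))^m\frac{L^{m-1}}{(L+1)^m}.$$
*In particular $\mathbb EZ=1+O(Le^{-t})$ and $\operatorname{Var}Z=(2+o(1))L$. Given that the first, respectively last, visit to $K$ lies in $A$, we have $\mathbb P\{Z^\pm\ge m\}=\big((1+O(e^{-t}))L/(L+1)\big)^m$.*

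PROOF. On $\bar B(0,e^{-t})$ we have $g=1+O(e^{-t})$. The claims for $Z$ and $Z^+$ therefore follow from the usual hitting probabilities. For $Z^-$, apply the last exit formula at the end point $a$ of the $m$th offspring. For $b\in A$ we have $G(a,b)/f(b)=(1+O(e^{-t}))L$. □

Now condition on the outer pieces of all colours, and put $E=\{\varnothing\ne S\cap\bar{\mathbb U}\subset A\}$. In the following list, a visit means a visit to $S\cap\bar{\mathbb U}$, and $j$ is a particle of colour $i$.

- $F_i$ is the event that the first or the last visit of colour $i$ lies in $A$.
- $U_j^+$, respectively $U_j^-$, is the event that $j$ makes all visits of colour $i$ and the first, respectively last, lies in $A$. We put $U_j=U_j^+\cap E=U_j^-\cap E$.
- $D_j$ is the event that $j$ is the unique piece of colour $i$ with a visit outside $A$, and some other particle of colour $i$ makes a visit.

LEMMA 2.2. *As $j$ ranges over colour $i$, each of the families $(U_j^+)$, $(U_j^-)$, $(D_j)$ consists of disjoint subsets of $F_i$. Put $\zeta_j=Z_j-\mathbb EZ_j$. If $Y$ is integrable and does not depend on particle $j$, then*
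$$\mathbb E[\zeta_jY;E]=\mathbb E[\zeta_jY;U_j]-\mathbb E[\zeta_jY;D_j].\tag{2.3}$$
*Moreover,*
$$\mathbb E[Z_j^\pm;U_j^\pm]=(1+o(1))L\,\mathbb P(U_j^\pm).\tag{2.4}$$

PROOF. On $D_j$, another particle has all its visits in $A$, and it comes before or after $j$. Hence $D_j\subset F_i$. The other set relations are immediate. The disjoint union $(E\setminus U_j)\cup D_j$ is the event that $E$ holds after deleting $j$. It is independent of particle $j$, which gives (2.3). For (2.4), condition on everything except $j$ and use Lemma 2.1. □

### 2.3. Moving the target.

We need a variational formula of Hadamard–Schiffer type. Let $|y|=1/2$, and let $\Phi_\delta$ be the flow of a smooth vector field $v$ supported in $B(0,1/4)$. A dot denotes the derivative at $\delta=0$ when all arguments move with the flow.

LEMMA 2.3. *The first two derivatives of $\delta\mapsto h(\Phi_\delta K)$ are bounded uniformly in $K,y,z$, and*
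$$\dot h=\int\dot g\,d\mu+\int\dot f\,d\nu-\iint\dot G\,d\mu\,d\nu.$$

PROOF. The functions $f_K=f-G\mu$ and $g_K=g-G\nu$ are the Green function and Poisson kernel of $\mathbb U\setminus K$, and $1-h(K)=g_K(y)$. The function $g_{\Phi_\delta K}\circ\Phi_\delta$ solves $\operatorname{div}(A_\delta\nabla\,\cdot)=0$ in $\mathbb U\setminus K$. Here $A_\delta$ is smooth, and is the identity for $\delta=0$ and off the support of $v$. This solution differs from $g_K$ by an element of $H_0^1(\mathbb U\setminus K)$.

As $g_K$ is subharmonic and $0\le g_K\le g$, its Dirichlet integral over $B(0,1/4)$ is bounded uniformly. By the Lax–Milgram theorem the difference is smooth in $\delta$, with uniform bounds. So is its value at $y$, since an element of $H^1_0(\mathbb U\setminus K)$ that is harmonic off $K$ near $y$ has subharmonic modulus there.

Testing the differentiated equation against $f_K$ gives $-\dot h=\mathcal E(f_K,g_K)$, where $\mathcal E(\phi,\psi)=-\frac1{2\pi}\int\nabla\phi\cdot\dot A\nabla\psi$. The same computation in $\mathbb U$ gives $\dot g(a)=\mathcal E(G(a,\cdot),g)$ and $\dot G(a,b)=\mathcal E(G(a,\cdot),G(b,\cdot))$. Now expand $\mathcal E(f-G\mu,g-G\nu)$ and use $\dot g(y)=0$. □

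## 3. Lower bounds.

### 3.1. Proof of Theorem 1.1(i).

Let $A$ be the event defining $\xi_p$ at radius $R$. For $1\le j\le2p$, let $A_j$ be the same event with the $j$th path deleted. Then $A\subset\bigcap_jA_j$, and each path is involved in $2p-1$ of the $A_j$. The Loomis–Whitney inequality for product measures [10, 3] gives
$$\mathbb P(A)\le\prod_{j=1}^{2p}\mathbb P(A_j)^{1/(2p-1)}.$$
By (1.2), each $\mathbb P(A_j)$ decays with exponent $2$. Hence $\xi_p\ge4p/(2p-1)$. □

### 3.2. Conditioning on a small intersection set.

For the rest of this section put
$$R_0=p^{1+\varepsilon},\qquad R=p^{2-\varepsilon},\qquad M=\log(R/R_0).$$
The colours are Brownian motions started at the point $e^{4t}$ and stopped on leaving $B(0,e^{5t})$. We replace $S$ and $K_i$ by their intersections with $[0,1]^2$.

A square of generation $k$ is an open grid square $\square$ of side $s_k=e^{-4kt}$. Its annulus is concentric with it and has radii $e^ts_k$ and $e^{2t}s_k$. Let $\mathcal O(\square)$ be generated by the outer pieces for this annulus. The *children* of $\square$ are the squares of generation $k+1$ whose centres have distance at least $e^{-t}s_k$ from $\square^c$. There are $(1-O(e^{-t}))e^{8t}$ of them. We only consider descendants of $(0,1)^2$. Let $E(\square)=\{\varnothing\ne S\subset\square\}$, and let $\Omega_k$ be the disjoint union of these events over generation $k$.

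LEMMA 3.1. *With $\gamma=4t(\xi_p-2)+e^{-t/2}$, we have $\mathbb P(\Omega_n)\ge e^{-\gamma n}$ for all large $n$.*

PROOF. This is the time reversal argument of [5, 6]. Constants in this proof may depend on $p$. Let $\square$ have generation $n$ and centre $x$, and put $r=s_n/5$. Ask each path to reach $\partial B(x,e^{2t})$, then $\partial B(x,r)$ before $\partial B(x,e^{3t})$, and to avoid $[0,1]^2$ once it has left $B(x,e^{3t})$. This has probability at least $cn^{-p}$, and the hitting density on $\partial B(x,e^{2t})$ is bounded below.

Given their end points, the middle pieces from radius $r$ to radius $2r$ have a common point with probability at least $c$. The reversed inward pieces and the outward pieces can be embedded in $2p$ independent Brownian paths from radius $r$ to radius $e^{3t}$. Thus $\mathbb P(E(\square))\ge\exp(-4t\xi_pn-o(n))$ as $n\to\infty$, uniformly in $\square$. Sum over $\square$. □

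We shall prove $\gamma\ge(16-o(1))tM/p$, so we may assume $\gamma\le t^2/p$. Take $n$ large depending on $p$, and put $\mathbb Q=\mathbb P(\,\cdot\mid\Omega_n)$.

On $\Omega_k$ let $\square_k$ be the square containing $S$. Let $\mathcal F_k$ be generated by $\square_k$ and its outer pieces; these $\sigma$-fields increase. Write $\mathbb P_k=\mathbb P(\,\cdot\mid\Omega_k,\mathcal F_k)$. On subsets of $E(\square_k)$ this measure is proportional to $\mathbb P(\,\cdot\mid\mathcal O(\square_k))$. Averages are denoted by
$$\langle Y_k\rangle=\frac1n\sum_{k=0}^{n-2}\mathbb E_{\mathbb Q}Y_k.$$

Put $q_k=\mathbb P_k(\Omega_n)$. On $\mathcal F_{k+j}$, the density of $\mathbb Q(\,\cdot\mid\mathcal F_k)$ with respect to $\mathbb P_k$ is $1_{\Omega_{k+j}}q_{k+j}/q_k$. Let $\gamma_k$ and $H_k$ be the relative entropies for $j=1$ and $j=2$, and let $\beta_k=1-\mathbb P_k(\Omega_{k+2})\le H_k$. Telescoping and Jensen's inequality give $\sum_{k<n}\mathbb E_{\mathbb Q}\gamma_k=-\mathbb E_{\mathbb Q}\log q_0\le\gamma n$. Hence

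$$\langle\gamma_k\rangle\le\gamma,\qquad\langle\beta_k\rangle\le\langle H_k\rangle\le2\gamma.\tag{3.1}$$

Let $a_i,b_i$ be the first and last points of $S$ visited by colour $i$. Let $e^{-\tau_i}$ be the largest distance from $a_i$ reached in between. Put $\lambda_k=(4k+2)t$, so that $e^{-\lambda_k}$ is the outer radius in generation $k+1$. Let $\chi$ be $0$ on $(-\infty,-2]$, $1$ on $[2,\infty]$ and linear in between. We count pivotal colours by
$$n_k=\sum_i\chi(\tau_i-\lambda_k)e^{-(\tau_i-\lambda_k)^+/p},\qquad w_k=\mathbb E_kn_k,\qquad\sigma_k=\mathbb E_k[n_k-e^{-4t/p}n_{k+1}].$$
Colour $i$ contributes to the last bracket at least

$$\big(\chi(\tau_i-\lambda_k)-\chi(\tau_i-\lambda_{k+1})\big)e^{-(\tau_i-\lambda_k)^+/p}\ge0.\tag{3.2}$$

LEMMA 3.2. *We have $\langle\sigma_k/(1+w_k)\rangle\le\gamma+5t/p$. In particular $\langle\sigma_k\rangle\le Ct^2$.*

PROOF. We have $\mathbb E_k[1+w_{k+1};\Omega_{k+1}]\le e^{4t/p}(1+w_k-\sigma_k)$. By Jensen's inequality,
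$$\mathbb E_{\mathbb Q}\Big[\log\frac{1+w_{k+1}}{1+w_k}\,\Big|\,\mathcal F_k\Big]\le\gamma_k+\frac{4t}p-\frac{\sigma_k}{1+w_k}.$$
Sum over $k$ and use $0\le w_k\le p$. □

The two main estimates are the following.

PROPOSITION 3.3. $\sigma_k\ge(8-o(1))t(1-\beta_k)-1$.

PROPOSITION 3.4. $\langle w_k\rangle\le(1+o(1))p/(2M)$.

PROOF OF THEOREM 1.1(ii), LOWER BOUND. By Lemma 3.2, the Cauchy–Schwarz inequality and (3.1),
$$\gamma+\frac{5t}p\ge\frac{\langle\sqrt{\sigma_k}\rangle^2}{\langle1+w_k\rangle}\ge(16-o(1))\frac{tM}p.$$
So $\xi_p-2\ge(4-o(1))(1-2\varepsilon)(\log p)/p$, and $\varepsilon$ is arbitrary. □

### 3.3. The loss of pivotal colours: proof of Proposition 3.3.

Fix $\square=\square_k$ and its outer pieces. Put $J=2\log p$, and let $r=e^{-s}$ with $s\in[\lambda_k+3J,\lambda_{k+1}]$. Consider $x$ with $\bar B(x,e^{-t}s_k/4)\subset\square$. Let $I_x(s)=\mathbb P_k\{S\subset B(x,r)\}$ and $d_i=|a_i-b_i|$, and let $F_i(x)$ be the event that $a_i$ or $b_i$ lies in $B(x,r)$. We first show that the right derivative satisfies

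$$-I_x'(s)\le\sum_i\Big(Ce^{-J}\mathbb P_k(F_i(x))+\frac1J\mathbb E_k\Big[1\wedge\frac{4r}{d_i};\,F_i(x),\ s-2J<\tau_i\le s-J\Big]\Big).\tag{3.3}$$

*A contracting flow.* Scale $B(x,e^{-t}s_k/4)$ to $\mathbb U$, so that $r\le4e^{-t-3J}$. Condition on the outer pieces for the annulus with radii $1/2$ and $1$. We may assume that $S$ has no point outside $\bar{\mathbb U}$, since this is decided by the outer pieces.

Let $v_0(a)=-\vartheta(|a|)a/|a|$, where $\vartheta$ is smooth, $0\le\vartheta'\le1$, $\vartheta\le2r$, and $\vartheta$ is the identity on $[0,r]$. Then $-v_0$ is the $1$-Lipschitz gradient of a convex function. Hence
$$0\le-\operatorname{Re}\frac{v_0(a)-v_0(b)}{a-b}\le1\wedge\frac{4r}{|a-b|}.$$
Let $v$ be $v_0$ times a fixed smooth cutoff supported in $B(0,1/4)$ and equal to $1$ on $B(0,1/8)$. For $a,b\in B(0,1/2)$ we have $G\ge c$, and $\dot G$ equals the middle term above up to $O(r)$. For all other pairs, Harnack's inequality gives $|\dot G|\le CrG$. It also gives $|\dot f|\le Crf$ and $|\dot g|\le Crg$.

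For a suitable constant $C_1$, Lemma 2.3 therefore becomes
$$\dot h=C_1rh-\iint\Gamma\,d\mu\,d\nu,\qquad\Gamma=\dot G+G\Big(C_1r-\frac{\dot g(a)}{g(a)}-\frac{\dot f(b)}{f(b)}\Big),$$
where

$$0\le\Gamma(a,b)\le\Big(1\wedge\frac{4r}{|a-b|}\Big)1_{\{|a-b|\le e^Jr\}}+Ce^{-J}G(a,b).\tag{3.4}$$

*One colour at a time.* Apply $\Phi_{\delta_i}^{-1}$ to colour $i$, for each $i$. Let $I(\delta_1,\dots,\delta_p)$ be the conditional probability that the resulting intersection is nonempty and lies in $B(0,r)$. If all $\delta_i=\delta\ge0$, this is the event $\varnothing\ne S\subset B(0,re^{-\delta})$.

By Lemma 2.3, $I$ has bounded first and second derivatives in each variable separately. Its first partial derivatives are thus uniform limits of continuous difference quotients. So $I$ is $C^1$, and its derivative along the diagonal is $\sum_i\partial_iI$.

To compute $\partial_iI(0)$, condition also on $K=K_i$. If the outer pieces of colour $i$ meet $K$, the probability vanishes identically. Otherwise put $K^o=K\setminus B(0,r)$ and mark the associated quantities by $o$. The probability is $\prod_j(1-h_j^o)-\prod_j(1-h_j)$, with $j$ ranging over the particles of colour $i$. Writing $\Pi_j=\prod_{l\ne j}(1-h_l)\le\Pi_j^o$, its derivative is
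$$C_1r\sum_j(h_j\Pi_j-h_j^o\Pi_j^o)-\sum_j\Big(\Pi_j\iint\Gamma\,d\mu_jd\nu_j-\Pi_j^o\iint\Gamma\,d\mu_j^od\nu_j^o\Big).$$

The first sum is the probability that exactly one particle hits $K$, minus the same probability for $K^o$. If exactly one hits $K^o$ but several hit $K$, then $F_i(x)$ occurs. So the first sum is at least minus the probability of $F_i(x)$.

On $K^o$ we have $\mu_j\le\mu_j^o$ and $\nu_j\le\nu_j^o$. Since $\Gamma\ge0$, the second sum is at most
$$\sum_j\Pi_j\iint_{\{a\text{ or }b\in B(0,r)\}}\Gamma\,d\mu_j\,d\nu_j.$$
Insert (3.4). The term with $G$ is at most $Ce^{-J}$ times the probability of $F_i(x)$. For the other term, (2.1) gives
$$J\,\mu_j(da)\nu_j(db)=\mathbb P\{da,\,db,\ e^Jr\le\varrho<e^{2J}r\}\qquad\text{if }|a-b|\le e^Jr.$$
All events used lie in $E(\square)$. Averaging gives (3.3). We may differentiate under the expectation, and under the integral over $x$ below, because the number of particles has bounded mean.

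*Integration over $x$ and $s$.* The set of $x$ with $S\subset B(x,r)$ is the convex set $A_r=\bigcap_{a\in S}B(a,r)$. It contains $A_{r'}+B(0,r-r')$ for $r'<r$. On $\Omega_{k+2}$ it consists of permitted points $x$ and contains a disc of radius $(1-o(1))r$. Steiner's formula gives
$$-\int I_x'(s)\,dx\ge(2-o(1))\pi r^2(1-\beta_k).$$
The set $B(a_i,r)\cup B(b_i,r)$ has area at most $\pi r^2(1+(1\wedge d_i/r))$. Hence (3.3) implies
$$(2-o(1))(1-\beta_k)\le\frac Cp+\frac1J\sum_i\mathbb E_k\big[1+Ce^{-|s+\log d_i|};\ s-2J<\tau_i\le s-J\big].$$
Integrate over the $s$-interval, which has length $(4-o(1))t$. The last term contributes at most
$$(1+C/J)\,\mathbb E_k\#\{i:\lambda_k+J\le\tau_i\le\lambda_{k+1}-J\}.$$
By (3.2) this is at most $(1+o(1))\sigma_k$. □

### 3.4. The number of pivotal colours: proof of Proposition 3.4.

Let $N_k^i$ be the number of particles of colour $i$ for $\square_k$. Let $w_k'$ be the $\mathbb P_k$-expectation, restricted to $\Omega_{k+2}$, of the number of colours with $N_{k+1}^i\le R_0$ for which only one particle of $\square_{k+1}$ visits $S$.

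LEMMA 3.5. $w_k\le w_k'+p\beta_k+\sigma_k+Cp^{1-\varepsilon}$.

PROOF. The complement of $\Omega_{k+2}$ contributes at most $p\beta_k$. Colours with $\tau_i\le\lambda_k+1$ contribute at most $\sigma_k$, by (3.2). Every other colour has a single visiting particle. It remains to treat those with $N=N_{k+1}^i>R_0$.

Fix a child $\square'$, its outer pieces and $K_i$, such that the outer pieces of colour $i$ avoid $K_i$. Let $\alpha_j$ and $\alpha_j'$ be the probabilities that the first, respectively last, visit of particle $j$ to $K_i$ lies in $\square'$. By (2.1), for $s\ge1$, both lie in $\square'$ and $\varrho\ge e^{-s}$ with probability at most $Cs\alpha_j\alpha_j'$. Integrating against $e^{-s/p}ds/p$ bounds the contribution of colour $i$ by
$$Cp\sum_j\alpha_j\alpha_j'\prod_{l\ne j}(1-h_l).$$
By (2.2), $\alpha_j\vee\alpha_j'\le2h_l$ for every $l$. Thus
$$\alpha_j\alpha_j'\le\frac2{N-1}\Big(\alpha_j\sum_{l>j}h_l+\alpha_j'\sum_{l<j}h_l\Big).$$
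The resulting terms are bounded by the probabilities that exactly the particles $j,l$ hit $K_i$ and that $a_i$, respectively $b_i$, lies in $\square'$. These events lie in $E(\square_k)$, and each of the two families is disjoint over $j,l,\square'$. So colour $i$ contributes at most $Cp/R_0$. □

Let $\Psi$ be the bounded concave function with $\Psi(0)=0$ and $\Psi'(x)=1\wedge M^{-1}\log^+(R/x)$. Put
$$X_k=\sum_i\Psi'(N_{k+1}^i)(N_{k+2}^i-N_{k+1}^i)\quad\text{on }\Omega_{k+2},$$
and $X_k=0$ elsewhere.

LEMMA 3.6. *We have*
$$\mathbb E_kX_k\ge(8-o(1))w_k'-Ct^2(p\beta_k+\sigma_k)-1,\qquad\mathbb E_kX_k^2\le Ct^4pR(1+p\beta_k).$$

PROOF. Fix a child $\square'$ of $\square_k$ and a child $\square''$ of $\square'$. Apply Section 2.2 to the annulus of $\square'$, with $L=4$ and $A=\square''$. We work on the event, decided by the outer pieces, that $S$ lies in the closed outer disc. On $E=E(\square'')$ we have $X_k=\sum_jc_j(Z_j-1)$, where $c_j=\Psi'(N_{k+1}^i)$ for $j$ of colour $i$. At most $pR$ of the $c_j$ are nonzero.

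We may truncate the corresponding $Z_j$ at $t^2$. Indeed, all events below imply $S\cap\overline{\square''}\ne\varnothing$. Given everything but particle $j$, this event is either decided or asks $j$ to hit $K_i\cap\overline{\square''}$. In the second case $Z_j\le1+Z_j^++Z_j^-$ for that target. So $Z_j$ has a uniform exponential tail conditionally on the event. There are at most $e^{16t}$ squares $\square''$, so truncation changes all sums by $o(1)$.

The events $D_j$ and $U_j^\pm\setminus U_j$ lie in $E(\square_k)\setminus\Omega_{k+2}$ and force $a_i$ or $b_i$ into $\square''$. By Lemma 2.2, each of these three families has total $\mathbb P_k$-probability at most $2p\beta_k$, summed over $j$ and $\square''$.

By (2.3) with $Y=1$,
$$\mathbb E_kX_k\ge\sum_{\square''}\sum_jc_j\mathbb E_k[Z_j-1;U_j]-Ct^2p\beta_k-o(1).$$
The summands are nonnegative, and we keep those with $c_j=1$. On $U_j$ we have $Z_j-1=Z_j^++Z_j^-$ unless two offspring visit $S$. In that case $\tau_i\in[\lambda_k-1,\lambda_{k+1}+1]$, and by (3.2) the expected number of such colours is at most $5\sigma_k$. The first claim now follows from (2.4).

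For the second, put $\bar X=\sum_jc_j\zeta_j$, which is $X_k+o(1)$ on $E$. Apply (2.3) with $Y=\bar X-c_j\zeta_j$, multiply by $c_j$, and sum. The second moment $V$ of $\bar X$ on $\Omega_{k+2}$ then satisfies
$$V\le Ct^4pR+Ct^2p(\sqrt V+t^2)+Ct^4p^2R\beta_k.$$
The three terms come from the diagonal, the events $U_j$ and the events $D_j$. Since $p\le R$, the claim follows. □

LEMMA 3.7. $\langle X_k\rangle\le(4+o(1))p/M$ *and* $\langle(X_k^-)^2\rangle\le CtpR$.

PROOF. Suppose that along every fixed chain of squares we have $\mathcal O(\square_{k+2})$-measurable variables $Y_k$ with $\mathbb E[e^{Y_k}\mid\mathcal O(\square_{k+1})]\le1$ under the unconditioned law. There are at most $e^{8tn}$ chains. Jensen's inequality and Lemma 3.1 give

$$\langle Y_k\rangle\le8t+\gamma\le9t.\tag{3.5}$$

The $Z_j$ are nonnegative with bounded second moments. So $\sum_jc_j(Z_j-1)$ has a sub-Gaussian lower tail with variance parameter $CpR$. Applying (3.5) to $c(X_k^-)^2/(pR)-1$ gives the second claim.

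For one colour write $N=N_{k+1}^i$, $N+\Delta=N_{k+2}^i$ and
$$\Theta_k^i=\Psi(N)+\Psi'(N)\Delta-\Psi(N+\Delta).$$
Then
$$0\le\Theta_k^i\le|\Delta|,\qquad M\Theta_k^i\le\frac{\Delta^2}{2\big(R_0\vee(N-|\Delta|)\big)}.$$
For $N\le2R$, Lemma 2.1 gives $\mathbb E\Delta^2=(8+o(1))N$, and Bernstein's inequality gives $\mathbb P\{|\Delta|>x\}\le C\exp(-c(x\wedge x^2/N))$. For $N>2R$ we have $\Theta_k^i\le N$, and $\Theta_k^i=0$ except with probability $e^{-cN}$. Splitting at $|\Delta|=(N\vee R_0)^{2/3}$ shows $\mathbb E[M\Theta_k^i]\le4+o(1)$. Splitting at $|\Delta|=N/2$ shows $\mathbb P\{M\Theta_k^i>x\}\le Ce^{-cx/M}$.

By independence of the colours, (3.5) applies to $Y_k=p^{-1/2}\sum_i(M\Theta_k^i-4-o(1))$. Hence $\langle\sum_i\Theta_k^i\rangle\le(4+o(1))p/M$. Finally, $X_k-\sum_i\Theta_k^i$ telescopes in $k$, and $\Psi$ is bounded. □

PROOF OF PROPOSITION 3.4. Let $\phi=1_{\Omega_{k+2}}q_{k+2}/q_k$. Then $\mathbb E_k(1-\sqrt\phi)^2\le H_k$, and
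$$X_k(1-\phi)\le2|1-\sqrt\phi|\,(X_k^++\sqrt\phi\,X_k^-).$$
The Cauchy–Schwarz inequality, (3.1) and the two second moment bounds give
$$\langle\mathbb E_kX_k\rangle\le\langle X_k\rangle+Ct^4\sqrt R\le(4+o(1))p/M.$$
Since $\langle p\beta_k+\sigma_k\rangle\le Ct^2$, Lemmas 3.5 and 3.6 complete the proof. □

## 4. The upper bound.

In this section put
$$\alpha=p^{-2-\varepsilon},\qquad M=(1+2\varepsilon)\log p,\qquad L=\lfloor p/t^2\rfloor,\qquad\eta=e^{-t/3}.$$
Circle $k$ is centred at the origin and has radius $\rho_k=e^{-kt}$. Annulus $k$ lies between circles $k$ and $k+1$. Let $C(k,l)$ be the event that $S$ has no point with $\rho_l<|z|<\rho_k$.

### 4.1. Loops and their cores.

Let $\mathbf M$ be the $p$-fold product of the Brownian loop measure of [9]. By conformal invariance it is preserved by the *shifts* $z\mapsto\rho_kz$ and the *reflections* $z\mapsto\rho_k/z$.

For any annulus, loops with $n\ge1$ particles are obtained by joining $2n$ Brownian paths cyclically, alternately from the inner circle to the outer one and back. The end points carry the weight $1/n$ times the product of the $2n$ Poisson kernels. This decomposition is known; compare [12] and [4, Section 4.4]. To see it, root the loop with the unit weight [9] equal to $1/(n\zeta)$ on a particle of duration $\zeta$, and zero elsewhere. Then apply the strong Markov property. Integration over the root cancels $\zeta$.

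Let $N_k$ be the vector of particle numbers for annulus $k$, and let $\mathcal O_k$ be generated by its outer pieces. For $N\in\mathbb N^p$ put $|N|=\sum_iN^i$ and $m(N)=\prod_i1/N^i$. Norms and inner products refer to $L^2(\mathbb N^p,m)$. Functions are set to zero when a coordinate vanishes.

Under $\mathbb P_N$, colour $i$ consists of $N^i$ independent Brownian particles, started uniformly on circle $1$ and stopped on circle $0$. The coordinates of $(N_k)$ are then independent critical geometric Galton–Watson processes. Let $P$ be the transition operator.

The *core* of a particle is its portion between the first and last visits to $\bar B(0,3\rho_{3/2})$; it may be empty. Let $\theta_x(z)=(z+x)/(1+\bar xz)$. The following hold up to factors $\exp(O(e^{-t/2}|N|))$.

(a) $\mathbf M\{N_0=N\}=m(N)$.

(b) Given $\mathcal O_0$, the cores have the same law as under $\mathbb P_{N_0}$.

(c) For $|x|\le\rho_{3/2}$, applying $\theta_x$ to the paths does not change the law of the cores under $\mathbb P_N$.

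Statement (a) holds because the Poisson kernels are $1+O(e^{-t})$. For (b) and (c), start a motion at any point of modulus $(1+O(e^{-t/2}))\rho_1$. By the Fourier expansion of the Poisson kernel of an annulus, its hitting density on the core circle and its probability of missing that circle are fixed up to factors $1+O(e^{-t/2})$. Given the core, the exit point is uniform up to such a factor.

Call $N$ *moderate* if $|N|\le p^{7/2}$. For moderate $N$ all these factors are $1+O(\eta)$.

### 4.2. Pivotal particles.

Let $V_k$ be the number of colours with exactly one particle of annulus $k$ meeting $S\cap\bar B(0,\rho_{k+2})$. Let $V_k^-$ be its image under the reflection preserving annulus $k$. It is $\mathcal O_k$-measurable. With $e_i$ the unit vectors, put
$$u(N)=\mathbb P_N\{S\cap\bar B(0,\rho_2)\ne\varnothing\},\qquad w(N)=\mathbb E_NV_0=\sum_iN^i\big(u(N)-u(N-e_i)\big).$$
Then $w\le pu$. Let $h_i=t\operatorname{cap}(K_i\cap\bar B(0,\rho_2))$. As $u=\mathbb E_N[1-(1-h_i)^{N^i}]$, the function $u$ is increasing and concave in each coordinate. Define
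$$\sigma(N)=\sum_iN^i\big(2u(N)-u(N-e_i)-u(N+e_i)\big)=\sum_iN^i\,\mathbb E_N[h_i^2(1-h_i)^{N^i-1}].$$

LEMMA 4.1. *Let $N$ be moderate and $4\le k\le p$.*

(i) $\sigma\le(2+o(1))tu$.

(ii) $e^{2tk}\,\mathbb E_N[V_k;C(3,k+2)]\ge w-(2+o(1))(k+4)tu$.

(iii) $e^{2tk}\,\mathbb E_N[V_k;C(3/2,k+2)]\le5w$.

(iv) *The first or last visit of colour $i$ to $S\cap\bar B(0,3\rho_2)$ lies in $\bar B(0,\rho_{k+2})$ with probability at most $10e^{-2tk}u$.*

PROOF. For $|x|,r\le\rho_{3/2}$, the disc $\theta_xB(0,r)$ lies between the discs about $x$ of radii $(1\pm Ce^{-3t})r$.

For $r'\le r$, the area of the $r'$-neighbourhood of a set is at least $(r'/r)^2$ times that of its $r$-neighbourhood. This is Kneser's inequality [7], and holds because Voronoi cells are star-shaped. Apply it to $S\cap\bar B(0,\rho_{3/2}-2\rho_2)$ and compute the mean areas by (c). For $r'\le\rho_2$ this gives

$$\mathbb P_N\{S\cap\bar B(0,r')\ne\varnothing\}\ge(1-C\eta)(r'/\rho_2)^2u.\tag{4.1}$$

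(i) Let $\delta=p^{-20}$, and define $u_i$ like $u$ after dilating the first $i$ colours by $e^\delta$. Shrinking a subset of $\bar B(0,\rho_2)$ by $e^{-\delta}$ adds $\delta+O(e^{-4t})$ to its reciprocal capacity. So its hitting probability $h$ decreases by $(1+o(1))\delta h^2/t$. Therefore $(1-\delta)u_{i-1}\le u_i\le u_{i-1}$ everywhere, and
$$u_{i-1}(N)-u_i(N)\ge(1-o(1))\frac\delta tN^i\big(2u_{i-1}(N)-u_{i-1}(N-e_i)-u_{i-1}(N+e_i)\big).$$
Replacing $u_{i-1}$ by $u$ changes the bracket by $O(p\delta u)$. Sum over $i$, and use $u-u_p\le(2\delta+C\eta)u$ from (4.1).

(ii) Consider a particle that first hits $K_i\cap\bar B(0,\rho_2)$ at $a$. Averaging the equilibrium potential over $\partial B(a,\rho_{k+3})$ shows that it returns to this set after leaving $B(a,\rho_{k+3})$ with probability at most $(k+4)h_i$. From the colours counted by $V_0$, discard those with such a return. Discard all colours if $S$ misses $\bar B(0,\rho_2-3\rho_3)$. By (4.1), the expected number left is at least $w-(k+4)\sigma-Cp\eta u$.

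A remaining colour is counted by $V_k1_{C(3,k+2)}$, evaluated after applying $\theta_x^{-1}$, for every $x$ within $(1-2e^{-t})\rho_{k+2}$ of $a$. Integrate over $x\in B(0,\rho_2)$, and use (c), (i) and $w\le pu$.

(iii) Evaluate the variable after applying $\theta_x^{-1}$, for $|x|<\rho_2/2$. The result is at most $V_0$. It vanishes unless $S\cap\bar B(0,\rho_2)$ is a nonempty subset of $\theta_x\bar B(0,\rho_{k+2})$. This confines $x$ to a set of area $(1+o(1))\pi\rho_{k+2}^2$. Integrate over $x$ and use (c).

(iv) Argue as in (iii). Now $x$ must be close to the first or last point of $S\cap\bar B(0,\rho_2)$ visited by colour $i$. □

### 4.3. A Hardy inequality.

We need the crude bound $u(1,\dots,1)\ge e^{-Cp\log p}$. Each particle reaches circle $2$ with probability $1/2$. The standard second moment estimate for intersections of Wiener sausages then gives the lower bound $c^p/\iint_{\mathbb U^2}\log^p(4/|x-y|)\,dx\,dy$, which suffices.

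Let $\kappa(N)=\text{const}\cdot(1-\alpha)^{|N|}$ and $\varphi=w\kappa$, with the constant chosen so that $\|\varphi\|=1$.

LEMMA 4.2. $\|u\kappa\|\le(2+o(1))M/p$.

PROOF. Let $\mathsf E$ be expectation for the probability measure proportional to $u^2\kappa^2m$. Fix all coordinates but one. Write $\psi(n)$ for $u$ as a function of that coordinate, and $k(n)=(1-\alpha)^n$. Summation by parts gives
$$(2\alpha-\alpha^2)\sum_n\psi(n)^2k(n)^2=\sum_n\big(\psi(n)^2-\psi(n-1)^2\big)k(n)^2\le2\sum_n\psi(n)\big(\psi(n)-\psi(n-1)\big)k(n)^2.$$
Summing over the other coordinates and over the colours,

$$(2\alpha-\alpha^2)\,\mathsf E|N|\,\|u\kappa\|^2\le2(u\kappa,w\kappa)\le2\|u\kappa\|.\tag{4.2}$$

In particular $\mathsf E|N|\le2p/\alpha$, because $w\le pu$.

The classical Hardy inequality bounds $\sum_n(\psi k)(n)^2/n^2$ by four times
$$\sum_{n\ge0}\big((\psi k)(n+1)-(\psi k)(n)\big)^2=\sum_{n\ge1}\big(2\psi(n)-\psi(n-1)-(1-\alpha^2)\psi(n+1)\big)\psi(n)k(n)^2.$$
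Hence
$$\mathsf E\sum_i1/N^i\le4\,\mathsf E[\sigma/u]+8\alpha^2\,\mathsf E|N|\le Ct.$$
Here we used Lemma 4.1(i). Nonmoderate $N$ contribute $o(1)$, by the crude bound and $\sigma\le p$.

So on average all but $o(p)$ coordinates are at least $n_0=p^{1-\varepsilon}$. Given the other coordinates and $N^i\ge n_0$, monotonicity of $\psi$ shows that the mean of $N^i$ is at least
$$\frac{\sum_{n\ge n_0}k(n)^2}{\sum_{n\ge n_0}k(n)^2/n}=\frac{1+o(1)}{2\alpha M}.$$
Insert this in (4.2). □

The constant in $\kappa$ is therefore at most $e^{Cp\log p}$. Write $\kappa_l=\kappa(N_l)$. The offspring generating function gives $\mathbb E_N(1+\alpha/2)^{|N_k|}\le(1+\alpha)^{|N|}$ for $k\le p$. With (a), (b) and reflection it follows that

$$\mathbf M[\kappa_l^2;\ N_k\text{ not moderate}]\le\exp(-p^{6/5})\qquad\text{for }|k-l|\le p.\tag{4.3}$$

All other weights below are $e^{O(p)}$, so nonmoderate values are negligible in the integrals that follow.

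### 4.4. Short blocks.

LEMMA 4.3. $e^{14t}(\varphi,P^7\varphi)\le1+Ctp^{-1/4}$.

PROOF. Let $j=\lfloor p^{1/2}\rfloor$, $j'=j+\lfloor p^{1/4}\rfloor$ and $\lambda=(j+1)/(j'+1)$. Let $T$ be the kernel that keeps each individual with probability $\lambda$. Its adjoint $T^*$ replaces each individual by a positive geometric number of individuals, with mean $1/\lambda$. Both are contractions.

On the functions $n\mapsto1-(1-1/y)^n$, the kernels $P,T,T^*$ act by sending $y$ to $y+1$, $y/\lambda$ and $\lambda y+1-\lambda$. Hence $P^{j'}=TP^jT^*$. The same calculation with $\lambda=1/2$ gives $P=TT^*$, so $P$ is a positive self-adjoint contraction.

Let $\mathcal S$ be the set of moderate $N$ with $u(N)\le e^{-2tj}$, and put $\psi=u1_{\mathcal S}$. Choose between $ce^{2t(j-2)}$ and $e^{2tj}$ disjoint discs $\theta_x\bar B(0,\rho_j)$ in $B(0,\rho_2)$. Let $N^x$ count the particles of the $\theta_x$-image of annulus $j$. Condition on the paths outside all these particles. The events that $S$ meets $\theta_x\bar B(0,\rho_{j+2})$ are then independent, with probabilities at least $\psi(N^x)/2$. As $\sum_x\psi(N^x)\le1$, their union has conditional probability at least $\sum_x\psi(N^x)/4$. By (c), $\psi\ge ce^{2t(j-2)}P^j\psi$ on $\mathcal S$. Schur's test gives
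$$\|1_{\mathcal S}P^j1_{\mathcal S}\|\le Ce^{-2t(j-2)}.$$

Next, $T^*\varphi\le p\kappa'$, where $\kappa'$ has the same constant as $\kappa$ but $\alpha$ is replaced by $\alpha/(\lambda+(1-\lambda)\alpha)$. The set $\mathcal H=\{u>e^{-2tj}\}$ is increasing, and $\kappa'/\kappa$ is decreasing. By Harris's inequality for the product measure $\kappa^2m$,
$$\|1_{\mathcal H}\kappa'\|^2\le\|1_{\mathcal H}\kappa\|^2\frac{\|\kappa'\|^2}{\|\kappa\|^2}\le e^{4tj}\|u\kappa\|^2\exp\Big(-\frac{cp^{3/4}}{\log p}\Big).$$
Together with (4.3), this gives $\|1_{\mathcal S^c}T^*\varphi\|^2\le e^{-2tj}$. Consequently
$$(\varphi,P^{j'}\varphi)=\|P^{j/2}T^*\varphi\|^2\le Ce^{-2t(j-2)}.$$
Jensen's inequality for the spectral measure gives $(\varphi,P^7\varphi)\le(\varphi,P^{j'}\varphi)^{7/j'}$, and the claim follows. □

LEMMA 4.4. *For $0\le l\le7$,*
$$e^{14t}\,\mathbf M[\kappa_l^2V_0^-V_7;\ C(3,9)^c]\le Cp^{-1/8}.$$

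PROOF. By (a), (b) and reflection, the chain $(N_0,\dots,N_7)$ under $V_0^-V_7\mathbf M$ has weight
$$m(N_0)w(N_0)\prod_{k<7}P(N_k,N_{k+1})\,w(N_7),$$
up to a factor $1+O(\eta)$.

Let $\mathcal B$ be the event that $\log\kappa_k$ oscillates by more than $p^{-1/8}$ over $0\le k\le7$. For moderate $N$ we have $\alpha^2|N|\le p^{-1/2}$. Bernstein's inequality gives $\mathbb E_N[(\kappa_l/\kappa_0)^2;\mathcal B]\le\exp(-cp^{1/4})$. Use $2w(N_0)w(N_7)\le w(N_0)^2+w(N_7)^2$ and reversibility. Then $\mathcal B$ contributes at most $Ce^{14t}\exp(-cp^{1/4})$.

Off $\mathcal B$, every $\kappa_l^2$ equals $(1+O(p^{-1/8}))\kappa_0\kappa_7$. So the integral without any constraint is at most $1+Cp^{-1/8}$, by Lemma 4.3. The integral over $C(3,9)$ is at least $1-Cp^{-1/8}$, by Lemmas 4.1(ii) and 4.2. Subtract. □

### 4.5. Long blocks.

Put $\Lambda=4tLM/p$, which is of order $1/\log p$. Define
$$g=e^{2tL}(\kappa_0\wedge\kappa_L)^2\,V_0^-V_L\,1_{C(-1,L+2)}\,1_{\{N_0,\dots,N_L\text{ moderate}\}}.$$
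This weight is invariant under the reflection exchanging annuli $0$ and $L$.

LEMMA 4.5. $\mathbf M[g]\ge1-(1+o(1))\Lambda$.

PROOF. By Lemmas 4.1(ii) and 4.2,
$$e^{2tL}\,\mathbf M[\kappa_0^2V_0^-V_L;\ C(3,L+2)]\ge1-(1+o(1))\Lambda.$$
We first replace $C(3,L+2)$ by $C(-1,L+2)$. Conditioning on $\mathcal O_7$ and using Lemma 4.1(iii), the loss is at most
$$Ce^{14t}\,\mathbf M[\kappa_0^2V_0^-V_7;\ C(-1,5)^c].$$
This is $O(p^{-1/8})$ by the reflection of Lemma 4.4.

It remains to replace $\kappa_0$ by $\kappa_0\wedge\kappa_L$. Let $E^*$ be the event that $C(-1,L+2)$ holds and $S$ has points on both sides of that annulus. By reflection, the weights $g_0=e^{2tL}\kappa_0^21_{E^*}$ and $g_L=e^{2tL}\kappa_L^21_{E^*}$ have equal mass. By Lemma 4.1(iv), this mass is at most $C\|u\kappa\|^2$.

Given $\mathcal O_0$, fix an order of the particles and apply Lemma 2.2 with $x=0$ and $A=\bar B(0,\rho_{L+2})$. On $U_j$ we have $Z_j\le1+Z_j^++Z_j^-$. For moderate $N_0$, (2.3), (2.4) and Lemma 4.1(iv) give
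$$\mathbf M[N_L^i-N_0^i;\ E\mid\mathcal O_0]\le CL\,\mathbf M[F_i\mid\mathcal O_0]\le CLe^{-2tL}u(N_0).$$
The event $E^*$ is the intersection of $E$ with an $\mathcal O_0$-measurable event. Given $N_0$, the latter has probability at most $2u(N_0)$. Thus
$$\mathbf M[g_0\log(g_0/g_L)]\le C\alpha pL\|u\kappa\|^2\le Cp^{-\varepsilon}\|u\kappa\|^2.$$
Pinsker's inequality gives $\mathbf M|g_0-g_L|\le Cp^{-\varepsilon/2}\|u\kappa\|^2$. Since $V_0^-V_L\le p^2$, the replacement costs at most $Cp^{-\varepsilon/2}M^2=o(\Lambda)$. □

### 4.6. Joining the blocks.

Let $\pi(N,N')$ be the law of $(N_0,N_L)$ under $g\mathbf M/\mathbf M[g]$. It is symmetric; write $\pi(N)$ for its marginal. Let $\mathcal C$ be generated by $N_0$ and the cores for annulus $0$, and put
$$q=\mathbf M\big[\mathbf M[g\mid\mathcal C]\ \big|\ \mathcal O_L\big].$$
The second conditioning only resamples particles lying inside the cores. So $q$ is measurable for both $\mathcal C$ and $\mathcal O_L$. By (b) and its reflection,

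$$q\le(1+C\eta)e^{2tL}\varphi(N_0)\varphi(N_L)1_{C(2,L)}.\tag{4.4}$$

Let $q_j$ be $q$ shifted by $jL$. We define a probability measure $\mathbb Q$ on $\mathcal O_{nL}$. Give $N_0$ the law $\pi$, and give the outer pieces their conditional law under $\mathbf M$. Then pass from $\mathcal O_{jL}$ to $\mathcal O_{(j+1)L}$ with density
$$\frac{\pi(N,N')}{\pi(N)}\cdot\frac{q_j}{\mathbf M[q_j;\,N_{(j+1)L}=N'\mid\mathcal O_{jL}]}=(1+O(\eta))\frac{m(N)\,q_j}{\mathbf M[g]\,\pi(N)},$$
where $N=N_{jL}$ and $N'=N_{(j+1)L}$. The equality follows from (a) and (b). Under $\mathbb Q$, every $N_{jL}$ has law $\pi$.

Jensen's inequality gives $\sum_N\pi\log(\varphi^2m/\pi)\le0$. By (4.4) and Lemma 4.5, each step therefore has mean log-density at most

$$2tL+(1+o(1))\Lambda.\tag{4.5}$$

Call the closed annulus between circles $jL$ and $jL+2$ the $j$th *junction*, and let $A_j$ be the event that $S$ meets it. Under $\mathbb Q$, all points of $S$ between circles $0$ and $nL$ lie in junctions.

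LEMMA 4.6. $\mathbb Q(A_j)\le Cp^{-1/16}$ *for $1\le j<n$.*

PROOF. Put $d_j=e^{6t}\,\mathbf M[V_{jL+3};A_j\mid\mathcal O_{jL}]/w(N_{jL})$. We have
$$\mathbf M[g\mid\mathcal C]\le2e^{2tL}\kappa_0^2\,w(N_0)\,V_L1_{C(2,L+2)}1_{\{N_3\text{ moderate}\}}.$$
As $A_j\in\mathcal O_{jL+3}$, Lemma 4.1(iii) at annulus $jL+3$ gives
$$\mathbb Q(A_j\mid\mathcal O_{jL})\le C\,\frac{\varphi^2m}{\pi}(N_{jL})\,d_j.$$
By Markov's inequality, the fraction exceeds $p^{1/16}$ with probability at most $p^{-1/16}$. So it suffices to show $\mathbb E_{\mathbb Q}d_j\le Cp^{-1/8}$.

The variable $d_1$ is measurable for both $\mathcal C$ and $\mathcal O_L$. Hence
$$\mathbb E_{\mathbb Q}d_j\le C\,\mathbf M[gd_1]\le Ce^{2t(L+3)}\,\mathbf M[\kappa_L^2V_0^-V_{L+3};\ C(-1,L)\cap A_1].$$
Condition on the particles of annulus $L-4$ and apply the reflection of Lemma 4.1(iii). This gives the bound $Ce^{14t}\,\mathbf M[\kappa_L^2V_{L-4}^-V_{L+3};A_1]$. After a shift by $L-4$, Lemma 4.4 applies. □

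PROOF OF THEOREM 1.1(ii), UPPER BOUND. We use two additional packets to remove the intersections in the junctions. Put $T=nLt$. Start $p+2$ packets of two Brownian motions uniformly at radius $2e^{-T}$, and stop them at radius $1/2$.

*The additional packets.* Fix any $J$ of the junctions $1,\dots,n-1$, together with the end regions $\{|z|\le\rho_{nL-1}\}$ and $\{|z|\ge\rho_2\}$. The last two packets are disjoint in all these regions with probability at least

$$\exp\big(-C_0t(J+2)-4Te^{-t}\big).\tag{4.6}$$

To see this, assign them opposite sectors. With probability at least $e^{-Ct}$, a path crosses a given region within its sector, backtracking by at most one unit of logarithmic radius before entering. It then crosses the following gap, of logarithmic width $b$, without returning, with probability at least $1/b\ge\exp(-t-be^{-t})$. Multiplying these bounds gives (4.6).

*The first $p$ packets.* For a set $S$, let $J(S)$ count the junctions $1,\dots,n-1$ that it meets. Put $\mathcal W(S)=e^{-C_0tJ(S)}$ if $S$ lies in the union of these junctions and the end regions, and $\mathcal W(S)=0$ otherwise. This functional decreases with $S$. Jensen's inequality under $\mathbb Q$, (4.5) and Lemma 4.6 give

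$$\mathbf M[\mathcal W(S);\ N_0\text{ moderate},\ N_0,N_{nL}\in\mathbb N^p]\ge c_p\exp\big(-n(2tL+(1+o(1))\Lambda)\big).\tag{4.7}$$

Here and below $c_p>0$ depends on $p$ but not on $n$.

Each loop in (4.7) has between $1$ and $p^{7/2}$ particles for the annulus from circle $0$ to circle $nL$. By the decomposition of Section 4.1, such loops have total mass bounded in $n$. Each contains an inward and an outward crossing of $\{2e^{-T}<|z|<1/2\}$. Given the end points of the pieces, Harnack's inequality bounds the law of these crossings by a constant times that of two independent Brownian excursions across this annulus.

A Brownian motion from radius $2e^{-T}$ ends with such an excursion. With probability at least $1/T$, independently of the excursion, its earlier part stays in the inner end region. So the intersection $S'$ of the first $p$ packets has $\mathbb E\,\mathcal W(S')$ at least $c_pT^{-2p}$ times the left side of (4.7).

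Combine this with (4.6) and let $n\to\infty$. We obtain
$$\xi_{p+2}\le2+(1+o(1))\frac\Lambda{tL}+4e^{-t}=2+(4+o(1))(1+2\varepsilon)\frac{\log p}p.$$
As $\varepsilon$ is arbitrary, this completes the proof of Theorem 1.1, and hence of Theorem 1.2. □
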